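# Records and time reversal: short proofs for the random nearest neighbour tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Points arrive uniformly at random on the $d$-dimensional torus, and each is joined to its nearest predecessor. Lichev and Mitsche proved that the degree sequence of this tree decays exponentially and is concentrated, that its maximum degree is $\Theta(\log n)$, and that its diameter is $(2e+o(1))\log n$. We give short, self-contained proofs of these theorems and of their Lipschitz concentration inequality, each in a somewhat stronger form. The degree and concentration results follow from the fact that the children of a vertex are records of finitely many i.i.d. sequences. The diameter follows from one second moment computation in reversed time.

## 1. Introduction

Fix $d\ge1$. Let $X_1,\dots,X_n$ be independent uniform points of the torus $\mathbb R^d/\mathbb Z^d$, with its Euclidean distance $\rho$. The tree $G_n$ has vertices $1,\dots,n$ and root $1$. The parent of $j\ge2$ is the index $i<j$ that minimises $\rho(X_i,X_j)$. Ties have probability zero, and rescaling the torus does not change the tree.

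Write $N_k$ for the number of vertices of degree at least $k$, and $\Delta$ for the maximum degree. Write $h(v)$ for the graph distance from $v$ to the root, and $h(G_n)=\max_v h(v)$. A real function $g$ of trees on $\{1,\dots,n\}$ is *$L$-Lipschitz* if $|g(T)-g(T')|\le L\,|E(T)\triangle E(T')|$. Constants may depend on $d$, and "a.a.s." means with probability tending to 1.

By compactness of the sphere, we can fix a partition of $\mathbb R^d\setminus\{0\}$ into $\kappa=\kappa(d)$ Borel cones such that any two vectors in the same cone make an angle of at most $\pi/4$.

### Results

**Theorem 1 (concentration).** If $g$ is $L$-Lipschitz, $n\ge3$ and $x\ge0$, then
$$\mathbb P\big(|g(G_n)-\mathbb Eg(G_n)|\ge x\big)\le 2\exp\Big(-\frac{x^2}{200\,\kappa^2L^2\,n\log^2n}\Big).$$

**Theorem 2 (degrees).** There are constants $C_2>C_1>0$ and $C_3$ such that the following hold with probability $1-e^{-\Omega(\log^2n)}$.

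(i) For all $2\le k\le\frac13\log n$,
$$ne^{-C_2k}\le N_k\le ne^{-C_1k}\qquad\text{and}\qquad |N_k-\mathbb EN_k|\le n^{-1/7}\,\mathbb EN_k.$$

(ii) $\lfloor\frac13\log n\rfloor\le\Delta\le C_3\log n$.

The case $k=1$ is omitted because $N_1=n$. The upper bound cannot hold there, and the other assertions are trivial.

**Theorem 3 (distances).** Let $b=b(n)$ satisfy $b/\sqrt{\log n}\to\infty$, and let $v$ be a uniformly chosen vertex. Then a.a.s.

(i) $|h(v)-\log n|\le b$;

(ii) $2e\log n-b\le\operatorname{diam}(G_n)\le2h(G_n)\le2e\log n+b$.

### Previous results

The model goes back to Steele [13]. Berger, Bollobás, Borgs, Chayes and Riordan [2] proved exponential upper and lower bounds on $\mathbb EN_k/n$ in the unit square, for fixed $k$ and $n\to\infty$. Jordan and Wade [8] extended these to convex domains in every dimension. They also proved that $N_k/n$ converges and that $\Delta=O(\log n)$ almost surely.

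The statements we reprove are Theorems 1.4–1.7 of Lichev and Mitsche [9], in the arXiv numbering. To our knowledge, theirs are the only previous proofs.

- Their Theorem 1.4 bounds the probability in Theorem 1 by $2\exp(-x^2/(20nL^2\phi^2))+\exp(-\phi\log\phi/10)$, for $C_0\log n\le\phi\le n/3$. Theorem 1 gives this with $C_0=4\kappa$ and without the second term.
- Their Theorem 1.5 is Theorem 2(i), a.a.s., for $k\le c(d)\log n$ and with relative error $o(1)$.
- Their Theorem 1.6 says that $\Delta=\Theta(\log n)$ with probability $1-n^{-\omega(1)}$.
- Their Theorem 1.7 is Theorem 3 with $b=\varepsilon\log n$. The height constant $e$ is that of the random recursive tree [5, 10].

We do not treat the further results of [9] on leaves, cherries and the infinite tree.

### What is new

The main contribution is the proofs. The sharper statements come at no extra cost.

**Degrees.** The upper bound in [9] uses cubic nets and counts of empty cubes in nested tessellations. The lower bound uses a separate multiscale analysis of Voronoi cells. Here both bounds follow in a few lines from one comparison with records (Lemma 4).

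**Concentration.** The proof in [9] uses Warnke's typical bounded differences inequality and an exceptional event. The record comparison shows that the Doob martingale has almost surely bounded increments, so the Azuma–Hoeffding inequality suffices.

**Diameter.** The lower bound in [9] uses Poissonisation and a renormalisation scheme that glues long paths through nested tessellations. We observe that two ancestral lines are negatively correlated until they meet (Lemma 5). This allows a direct second moment argument, with no tessellation and no spatial independence.

Several ingredients are borrowed. Cones have been standard for nearest neighbours since Stone [14], and are used for this tree in, for example, [3]. Devroye [6] applied records to non-geometric random trees. Wade [15] used the martingale in order of arrival to study total edge length, and Aldous [1] exploited time reversal. That the depth of a given vertex has the same law as in the random recursive tree is known [4, 9]. Lemma 6 is a crude form of a localisation estimate in [9]. The tilted, truncated second moment method is standard for branching random walks [12], and a second moment method for the height of recursive trees appears in [7].

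### Tools

Besides the inequalities of Markov, Chebyshev, Jensen and Cauchy–Schwarz, we use three textbook facts.

- **Records** (Rényi [11]). In an i.i.d. real sequence with no atoms, call a term a *record* if it is smaller than all earlier terms. The $t$-th term is a record with probability $1/t$, and these events are independent.
- **Azuma–Hoeffding.** A martingale with $|M_i-M_{i-1}|\le c$ satisfies $\mathbb P(|M_n-M_0|\ge x)\le2e^{-x^2/(2nc^2)}$.
- **Kolmogorov's inequality.** Partial sums $S_t$ of independent variables satisfy $\mathbb P(\max_{t\le m}|S_t-\mathbb ES_t|\ge x)\le\operatorname{Var}(S_m)/x^2$.

The torus has diameter $\sqrt d/2$. By comparison with cubes, the volume $V(r)$ of a ball of radius $r$ satisfies
$$V(r)\le(2r)^d\ \text{ for all } r,\qquad V(r)\ge(2r/\sqrt d)^d\ \text{ for } r\le\sqrt d/2.\tag{1}$$

## 2. Children are records

Let $D_i$ be the number of children of $i$, and put $\mu_i=\sum_{t=i}^{n-1}1/t$. Then $\log(n/i)\le\mu_i\le1+\log(n/i)$.

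Fix $i$. For $j\ne i$, let $y_j\in[-\frac12,\frac12)^d$ represent $X_j-X_i$. These vectors are i.i.d. uniform and independent of $X_i$. They satisfy $\rho(X_j,X_i)=|y_j|$ and $\rho(X_j,X_l)\le|y_j-y_l|$.

Suppose that $l$ is a child of $i$, that $j<l$ with $j\neq i$, and that $y_j$ and $y_l$ lie in the same cone. Since $X_l$ is closer to $X_i$ than to $X_j$,
$$|y_l|^2\le|y_l-y_j|^2\le|y_l|^2+|y_j|^2-\sqrt2\,|y_l||y_j|.$$
Hence
$$|y_l|\le|y_j|/\sqrt2.\tag{2}$$

**Lemma 4.** For every $i$:

(a) $\mathbb ED_i=\mu_i$;

(b) $\mathbb ED_i^2\le\kappa^2(\mu_i^2+\mu_i)$ and $\mathbb E(3/2)^{D_i/\kappa}\le e^{\mu_i/2}$;

(c) $\mathbb E[D_i\mid X_1,\dots,X_i]\le\kappa(1+\log n)$ almost surely.

*Proof.* (a) By symmetry, a vertex $l>i$ is a child of $i$ with probability $1/(l-1)$.

(b) For a cone $\Gamma$, give each $j\ne i$ the score $|y_j|+d\cdot\mathbf 1\{y_j\notin\Gamma\}$. The scores are i.i.d. with no atoms. Let $R_\Gamma$ count the $l>i$ whose score is a record. By (2), and since $|y_l|<d$, every child $l$ of $i$ with $y_l\in\Gamma$ is counted. Thus
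$$D_i\le\sum_\Gamma R_\Gamma.$$

The score of $l>i$ is the $(l-1)$-th term of the sequence. So $R_\Gamma$ is a sum of independent Bernoulli variables with means $1/i,\dots,1/(n-1)$. This gives
$$\mathbb ER_\Gamma^2\le\mu_i^2+\mu_i,\qquad \mathbb E(3/2)^{R_\Gamma}=\prod_{t=i}^{n-1}\Big(1+\frac1{2t}\Big)\le e^{\mu_i/2}.$$
Since $D_i/\kappa$ is at most the average of the $R_\Gamma$, both claims follow by convexity.

(c) Given $X_1,\dots,X_i$, the scores of $i+1,\dots,n$ are still i.i.d. Every index counted by $R_\Gamma$ is also a record of this shorter sequence. So the conditional mean of $R_\Gamma$ is at most $\sum_{t=1}^{n-i}1/t\le1+\log n$. ∎

## 3. Proof of Theorem 1

Let $M_i=\mathbb E[g(G_n)\mid X_1,\dots,X_i]$. Fix $i$ and replace $X_i$ by an independent copy. This gives a tree $G_n'$, in which $i$ has $D_i'$ children, and
$$M_i-M_{i-1}=\mathbb E[g(G_n)-g(G_n')\mid X_1,\dots,X_i].$$

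A vertex can have different parents in the two trees only if it is $i$, or a child of $i$ in one of them. Therefore
$$|g(G_n)-g(G_n')|\le2L(1+D_i+D_i').$$

We have $\mathbb E[D_i'\mid X_1,\dots,X_i]=\mathbb E[D_i\mid X_1,\dots,X_{i-1}]$, so Lemma 4(c) bounds the conditional means of both $D_i$ and $D_i'$. For $n\ge3$ we obtain
$$|M_i-M_{i-1}|\le2L\big(1+2\kappa(1+\log n)\big)\le10\kappa L\log n.$$
The Azuma–Hoeffding inequality finishes the proof. ∎

## 4. Proof of Theorem 2

Throughout, $n$ is large and $k\le\frac13\log n$.

**Expectations.** A vertex of degree at least $k$ has at least $k-1$ children. By Markov's inequality and Lemma 4(b),
$$\mathbb EN_k\le(2/3)^{(k-1)/\kappa}\sum_{i=1}^n\sqrt{en/i}\le4n\,(2/3)^{(k-1)/\kappa}.\tag{3}$$

If $i\le ne^{-k}$, then $\mu_i\ge k$. By Lemma 4(a), (b) and Cauchy–Schwarz,
$$\frac{\mu_i}k\le\mu_i-(k-1)\le\mathbb E\big[D_i\mathbf 1\{D_i\ge k\}\big]\le\sqrt{2\kappa^2\mu_i^2\;\mathbb P(D_i\ge k)}.$$
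So $\mathbb P(D_i\ge k)\ge1/(2\kappa^2k^2)$. There are at least $ne^{-k}/2$ such $i$, whence
$$\mathbb EN_k\ge\frac{ne^{-k}}{4\kappa^2k^2}\ge n^{2/3-o(1)}.\tag{4}$$

**Part (i).** Each $N_k$ is 2-Lipschitz. By Theorem 1 and a union bound, with probability $1-e^{-\Omega(\log^2n)}$ we have $|N_k-\mathbb EN_k|\le\sqrt n\log^2n$ for all $k$. By (4), this error is at most $n^{-1/7}\mathbb EN_k$.

On this event, (4) gives $N_k\ge ne^{-C_2k}$ for a large constant $C_2$. Since $\log(3/2)>1/3$, (3) gives $N_k\le ne^{-k/(3\kappa)}$ for all $k$ larger than some constant $k_0$.

For $2\le k\le k_0$, note that a tree has average degree less than 2, and so has at least $N_3$ leaves. Hence $N_k\le n-N_3\le(1-e^{-3C_2})n$. A small enough constant $C_1$ covers both ranges of $k$.

**Part (ii).** The lower bound follows from (i). For the upper bound, put $q=\lceil4\log_2n\rceil$. If $D_i\ge2\kappa q$, then some cone contains $2q$ children of $i$. By (2), the last $q$ of them lie within distance $\frac{\sqrt d}2\,2^{-q/2}\le\sqrt d/(2n^2)$ of $X_i$. By (1) and a union bound over $i$ and these $q$ vertices, this has probability at most
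$$n\cdot n^q\,(\sqrt d/n^2)^q=e^{-\Omega(\log^2n)}.$$
Outside this event, $\Delta\le2\kappa q$. ∎

## 5. Proof of Theorem 3

This section is independent of Sections 2–4.

### 5.1 One ancestral line

Let $\mathcal G_t$ be the $\sigma$-field generated by the *unordered* set $\{X_1,\dots,X_t\}$ and by $X_{t+1},\dots,X_n$. Then $\mathcal G_n\subseteq\dots\subseteq\mathcal G_1$. Given $\mathcal G_t$, the point $X_t$ is uniform on that $t$-element set.

For $t<v$, let $B_t(v)$ be the indicator that $t$ is an ancestor of $v$. Let $W_t(v)$ be the *position* of the first vertex with label at most $t$ on the path from $v$ to the root. The path can be followed up to that position without knowing the order of the first $t$ points. So $W_t(v)$ and $B_{t+1}(v),\dots,B_{v-1}(v)$ are $\mathcal G_t$-measurable. Moreover,
$$B_t(v)=\mathbf 1\{X_t=W_t(v)\},\qquad\text{and so}\qquad\mathbb P(B_t(v)=1\mid\mathcal G_t)=1/t.\tag{5}$$

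Thus $h(v)=\sum_{t<v}B_t(v)$ is a sum of independent Bernoulli variables with means $1/t$. For $v\ge n/\log n$, it has mean $\log n+O(\log\log n)$ and variance $O(\log n)$. A uniform vertex is a.a.s. in this range, so Chebyshev's inequality proves part (i).

Next, taking logarithms shows that, uniformly in $1\le s\le t$,
$$\prod_{s<i\le t}\Big(1+\frac{e-1}i\Big)=\Theta\big((t/s)^{e-1}\big).\tag{6}$$
Hence $\mathbb Ee^{h(v)}=\prod_{i<v}(1+\frac{e-1}i)=O(n^{e-1})$. By Markov's inequality and a union bound,
$$\mathbb P(h(G_n)\ge x)=O(n^ee^{-x}).\tag{7}$$
This proves the upper bound in (ii). It remains to bound the diameter from below.

### 5.2 Two ancestral lines

Put $m=\lfloor n/2\rfloor$. For $u,v>m$ and $1\le i,t\le m$, define
$$\xi_i(v)=\frac{e^{B_i(v)}}{1+(e-1)/i},\qquad Q_t(u,v)=\prod_{t<i\le m}\Big(\xi_i(u)\,\xi_i(v)\,\mathbf 1\{W_i(u)\ne W_i(v)\}\Big).$$
By (5), $\mathbb E[\xi_i(v)\mid\mathcal G_i]=1$. Note that $Q_t(u,v)$ is $\mathcal G_t$-measurable.

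**Lemma 5.** $\mathbb E[Q_t(u,v)\mid\mathcal G_m]\le1$.

*Proof.* The event $W_i(u)\ne W_i(v)$ belongs to $\mathcal G_i$. On it, (5) shows that at most one of $B_i(u)$ and $B_i(v)$ equals 1, so
$$\mathbb E\big[e^{B_i(u)+B_i(v)}\mid\mathcal G_i\big]=1+\frac{2(e-1)}i\le\Big(1+\frac{e-1}i\Big)^2.$$
Hence $\mathbb E[Q_{i-1}\mid\mathcal G_i]\le Q_i$. Iterate, and use $Q_m=1$. ∎

The only geometric input is that lines starting far apart take a long time to meet.

**Lemma 6.** Let $K=3(5\sqrt d)^d(\log n)^{d+1}$. There is an event $\mathcal E$ of probability $1-O(n^{-2})$ on which, for all $t$ and all $u,v>t$,
$$W_t(u)=W_t(v)\quad\Longrightarrow\quad t\,\rho(X_u,X_v)^d\le K.$$

*Proof.* Put $r_t=\frac{\sqrt d}2\big(\frac{3\log n}t\big)^{1/d}$. The edge from $t+1$ to its parent cannot be longer than $r_t$ if $r_t\ge\sqrt d/2$. Otherwise, by (1), it is longer with probability at most $(1-\frac{3\log n}t)^t\le n^{-3}$.

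Let $\mathcal E$ be the event that this happens for no $t$ and that $h(G_n)\le5\log n$. By a union bound and (7), $\mathbb P(\mathcal E^c)=O(n^{-2})$. On $\mathcal E$, the path from $X_v$ to $W_t(v)$ has at most $5\log n$ edges, each of length at most $r_t$. So $W_t(u)=W_t(v)$ implies $\rho(X_u,X_v)\le10\,r_t\log n$, which is the claim. ∎

### 5.3 The second moment

Replacing $b$ by a smaller function, it suffices to prove that a.a.s. $\operatorname{diam}(G_n)\ge2e\log n-13b$ whenever $b/\sqrt{\log n}\to\infty$ and $b\le\frac14\log n$.

Put $s=\lceil e^{2b}\rceil$, so that $s<m$ for large $n$. Call a vertex $v>m$ *good* if
$$\Big|\sum_{s<i\le t}B_i(v)-e\log(t/s)\Big|\le b\qquad\text{for all }s\le t\le m.$$

Suppose that $u$ and $v$ are good and $W_s(u)\ne W_s(v)$. Their paths to the root then share no vertex with label above $s$. So the path from $u$ to $v$ contains the ancestors in $(s,m]$ of both, and these are all distinct. For large $n$, its length is at least
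$$2e\log(m/s)-2b=2e\log n-(4e+2)b-O(1)\ge2e\log n-13b.$$

It therefore suffices to find such a pair. Define
$$Y_v=\mathbf 1\{v\text{ is good}\}\prod_{s<i\le m}\xi_i(v),\qquad Z=\frac1{n-m}\sum_{v>m}Y_v.$$
Expand $Z^2$ as a sum over ordered pairs $(u,v)$. Write $Z^2=Z_{\ne}+Z_{=}$, according to whether $W_s(u)\ne W_s(v)$ or $W_s(u)=W_s(v)$. We will show that
$$\mathbb EZ\to1,\qquad\mathbb EZ_{\ne}\le1,\qquad\mathbb EZ_{=}\to0.\tag{8}$$
These estimates imply $\mathbb E(Z-1)^2\to0$. Since $Z_=\ge0$, it follows that $Z_{\ne}=Z^2-Z_{=}\to1$ in probability. In particular $Z_{\ne}>0$ a.a.s., which gives the required pair.

**The mean.** Fix $v>m$. Then $\mathbb EY_v$ is the probability that $v$ is good under the probability measure with density $\prod_{s<i\le m}\xi_i(v)$. Under this measure, the $B_i(v)$ with $s<i\le m$ are independent Bernoulli variables with means $e/(i+e-1)$. Their sum over $(s,t]$ has mean $e\log(t/s)+O(1)$ and variance $O(\log n)$. By Kolmogorov's inequality, $\mathbb EY_v=1-O(b^{-2}\log n)$, uniformly in $v$. So $\mathbb EZ\to1$.

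**Pairs that have not met.** Lines that meet stay together. So if $W_s(u)\ne W_s(v)$, then $W_i(u)\ne W_i(v)$ for all $s<i\le m$, and hence $Y_uY_v\le Q_s(u,v)$. Lemma 5 gives $\mathbb EZ_{\ne}\le1$.

**Pairs that have met.** By (6) and the choice of $s$, there is a constant $C$ such that every good $v$ satisfies
$$\prod_{s<i\le t}\xi_i(v)\le C\,\frac{e^b(t/s)^e}{(t/s)^{e-1}}\le Ce^{-b}\,t\qquad(s\le t\le m).\tag{9}$$

Fix $u,v>m$, possibly equal. Let $\tau$ be the largest $t\in\{0,\dots,m\}$ with $t\,\rho(X_u,X_v)^d\le K$. It is $\mathcal G_m$-measurable.

On the event $\mathcal E\cap\{W_s(u)=W_s(v)\}$, Lemma 6 shows that $\tau\ge s$ and that $W_i(u)\ne W_i(v)$ for $\tau<i\le m$. Applying (9) to $v$ with $t=\tau$, we get on this event
$$Y_uY_v\le Ce^{-b}\,\tau\cdot Q_\tau(u,v)\cdot\prod_{s<i\le\tau}\xi_i(u).$$

Condition on $\mathcal G_m$, which fixes the value $\tau=t$. Only $t\ge s$ contributes. The last product has conditional mean 1 given $\mathcal G_t$. The factor $Q_t(u,v)$ is $\mathcal G_t$-measurable, and has conditional mean at most 1 given $\mathcal G_m$ by Lemma 5. Therefore
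$$\mathbb E\big[Y_uY_v\,\mathbf 1_{\mathcal E}\,\mathbf 1\{W_s(u)=W_s(v)\}\big]\le Ce^{-b}\,\mathbb E\tau.$$

If $u\ne v$, then (1) gives
$$\mathbb E\tau=\sum_{t=1}^m\mathbb P\big(\rho(X_u,X_v)^d\le K/t\big)\le\sum_{t=1}^m\frac{2^dK}t=O(K\log n).$$
If $u=v$, then $\tau=m$, and these pairs form a fraction $1/(n-m)\le1/m$ of all pairs. So the average of $\mathbb E\tau$ over all pairs is $O(K\log n)$.

On $\mathcal E^c$ we use the bound $Z\le Ce^{-b}n$, which follows from (9). Altogether,
$$\mathbb EZ_{=}\le O(e^{-b}K\log n)+C^2e^{-2b}n^2\,\mathbb P(\mathcal E^c)=O\big(e^{-b}(\log n)^{d+2}\big).$$
This tends to 0 because $b/\sqrt{\log n}\to\infty$. This proves (8), and with it Theorem 3. ∎
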